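\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{All Rational Localized Waves in a Multi-mode Nonlinear Fiber with High-order Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all rational solutions of the $n$-component Sasa-Satsuma equations on an arbitrary plane-wave background. They are given by one Darboux formula, with a partition attached to each branch point of the background. We prove that every such solution splits at large distance, uniformly, into rational solitons. The weighted numbers of incoming and outgoing solitons are the numbers of odd rows and odd columns of the partitions at the real branch points. All rational solitons are found, including higher-order W-shaped ones which exist only on special backgrounds. In the two-mode fiber of Zhao, Yang and Ling, $N_-$ solitons can turn into $N_+$ solitons if and only if $N_+-N_-$ is even, and the dark W-shaped solitons reported there are transient.
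\end{abstract}

\maketitle

\section{Introduction}

Ultrashort pulses in a fiber are subject to third-order dispersion, self-steepening and self-frequency shift. The Sasa-Satsuma (S-S) equation \cite{SS} and its coupled version \cite{Nak} are integrable models with these effects. On a plane wave, the scalar equation has rational rogue waves (RW) \cite{BA,WZSF}, and also rational W-shaped solitons, which can grow out of a weak modulation \cite{ZLL}. Yang and Yang \cite{YY} explained this growth at one special background frequency, where the solitons sit at the simple real or imaginary zeros of generalized Okamoto polynomials. Roffelsen and Stokes \cite{RS} counted those zeros. These two works are the closest to our asymptotic results.

For two modes, Zhao, Yang and Ling \cite{ZYL} applied one Darboux transformation to two particular backgrounds. Their rational solutions contain up to three W-shaped or dark W-shaped solitons. Families of higher-order RW of the coupled equations were constructed later \cite{ZCFW}. To our knowledge, neither the full set of rational solutions nor its large-distance behavior has been determined, even for one mode. With several modes the Okamoto polynomials give way to general Wronskians of Hermite polynomials. These can have a multiple zero at the origin, and the published results on simplicity of the other zeros cover only special cases \cite{WZ}.

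In this paper, we treat any number of modes and any plane wave. Theorem 1 lists all rational solutions. Theorem 2 resolves each of them into solitons and counts the solitons, with no assumption on zeros or parameters. We then apply both theorems to the one-mode and two-mode fibers. The construction is the binary Darboux transformation \cite{MS}, written with the point conditions that describe rational solutions of the KP equation \cite{KW}. The new parts are its completeness, the list of solitons, and the general splitting law.

\section{The $n$-component S-S model}

With $u=2\sum_{l=1}^n|E_l|^2$ and $\epsilon>0$, the fields obey
\[
iE_{jZ}+\tfrac12E_{jTT}+\tfrac12uE_j+i\epsilon\left[E_{jTTT}+3uE_{jT}+\tfrac32u_TE_j\right]=0 .
\]
Put $E_j=q_j\exp[\frac{i}{6\epsilon}(T-\frac{Z}{18\epsilon})]$, $x=T-\frac{Z}{12\epsilon}$ and $t=\epsilon Z$. Then \cite{Nak,ZYL}
\begin{equation}\label{ss}
q_{jt}+Bq_j=0,\qquad B=\partial^3+3u\partial+\tfrac32u_x,\qquad \partial=\partial_x .
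\end{equation}
The backgrounds are $c_je^{i\theta_j}$, with arbitrary $c_j\ge0$ and real $k_j$. We set $q_{n+j}=q_j^*$, $c_{n+j}=c_j$, $k_{n+j}=-k_j$, and \emph{all sums over $j$ run from $1$ to $2n$}. Thus
\[
u=\sum_jq_jq_j^*,\qquad u_0=\sum_jc_j^2,\qquad \xi(x,t,p)=px-(p^3+3u_0p)t,\qquad i\theta_j=\xi(x,t,ik_j).
\]
A solution is called \emph{rational} if each envelope $a_j=q_je^{-i\theta_j}$ is a rational function of $(x,t)$ which tends to $c_j$ as $x\to\infty$ for generic $t$. We do not exclude real poles in advance.

Up to a gauge, the Lax pair of \cite{Nak,ZYL} is
\begin{align}
\psi_x&=\lambda\psi-\sum_jq_j\chi_j,& \chi_{jx}&=q_j^*\psi,\label{laxx}\\
\psi_t&=-B\psi,& \chi_{jt}&=-q_j^*\psi_{xx}+q_{jx}^*\psi_x-(q_{jxx}^*+3uq_j^*)\psi .\label{laxt}
\end{align}
On the background it has a solution with $\psi=e^{\xi}$ when
\[
\lambda=R(p):=p+\sum_j\frac{c_j^2}{p-ik_j}.
\]
We call the zeros of $R'$ in $\Re p>0$ the \emph{branch points}.

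To write the Darboux transformation, take distinct points $p_s$ with $\Re p_s>0$, and a space
\[
V=\bigoplus_se^{p_sx}V_s ,
\]
where each block $V_s$ is a finite-dimensional space of complex polynomials. For $\phi=\sum_se^{p_sx}f_s(x)$ define
\[
\ell_\phi(h)=\sum_s\big(f_s(\partial_p)h\big)(p_s),\qquad \phi(x,t)=\ell_\phi(e^\xi),\qquad I_\phi(p)=\int_{-\infty}^x\phi^*(y,t)e^{\xi(y,t,p)}dy .
\]
Then $\ell_\phi(Gh)=\ell_{G(\partial)\phi}(h)$ for $G$ holomorphic at the $p_s$. The function $e^{-\xi}I_\phi$ is rational in $p$, vanishes at infinity, and has poles only at the $-p_s^*$. For a basis $\phi_i$ of $V$ put
\begin{equation}\label{dt}
M_{li}=\int_{-\infty}^x\phi_l\phi_i^*\,dy,\qquad
\psi_V=e^\xi-\sum_{i,l}I_{\phi_i}(M^{-1})_{il}\,\phi_l,\qquad
F_V=\frac{e^{-\xi}\psi_V}{\prod_sb_s^{\dim V_s}},\qquad b_s=\frac{p-p_s}{p+p_s^*}.
\end{equation}
The matrix $M$ is positive definite, and the exponentials cancel in $F_V$. So $F_V$ is rational in $(x,t,p)$, and smooth in real $(x,t)$ for imaginary $p$. We need three properties.

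(P1) At each $(x,t)$, $\psi_V$ is the only function $e^\xi-I_\phi$, $\phi\in V$, which is annihilated by all $\ell_{\phi_l}$. This holds because $\ell_{\phi_l}(I_{\phi_i})=M_{li}$.

(P2) $F_V(x,t,p)$ depends on $V,x,t$ only through the space $V(x,t)=\{\phi(x+\cdot,t):\phi\in V\}$. For fixed dimensions and bounded degrees, it is a continuous function on the compact product of the Grassmannians of the blocks. This is read off from \eqref{dt}.

(P3) If $1\in V_s$, then $F_V=F_{b_s(\partial)V}$. Indeed, with $h=(\partial+p_s^*)^{-1}\phi$, integration by parts gives $b_sI_{b_s(\partial)\phi}=I_\phi+(b_s-1)h^*e^\xi$. Also $(b_s-1)e^\xi$ is a $p$-independent multiple of $I_{e^{p_sx}}$. Hence $b_s\psi_{b_s(\partial)V}$ meets the conditions of (P1).

If $m_1>\dots>m_N$ are the degrees occurring in $V_s$, we attach to $V_s$ the partition $\mu^s$ with rows $\mu^s_i=m_i-N+i$. The reduction (P3) does not change these partitions. The Wronskian of $V_s$ has degree $|\mu^s|=\sum_i\mu_i^s$, and up to a constant factor it depends continuously on $V_s$. It is constant only if $V_s$ consists of all polynomials of degree less than $N$. Such a block is called \emph{trivial}, and (P3) removes it. As $x\to\pm\infty$, the zeros of the Wronskians of the blocks of $V(x,t)$ go to infinity. The blocks therefore tend to trivial ones, and $F_V\to1$.

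\section{Rational solutions and their solitons in the coupled S-S model}

\subsection{The general rational solution}

We call $V$ \emph{admissible} if the $p_s$ are branch points and
\begin{equation}\label{adm}
V^*=V,\qquad R(\partial)V\subset V .
\end{equation}
Let $R-R(p_s)$ vanish to order $r_s$ at $p_s$. By \eqref{adm}, if $m\ge r_s$ is a degree in $V_s$, so is $m-r_s$. In other words, $\mu^s$ is an $r_s$-core. Every such set of degrees occurs. To see this, write $R(p_s+z)-R(p_s)=\mathrm{const}\cdot\zeta^{r_s}$ with $\zeta=z+O(z^2)$, and expand $e^{zx}=\sum_mf_m(x)\zeta^m$. Then $\deg f_m=m$ and $\zeta(\partial)f_m=f_{m-1}$, so we may span $V_s$ by the chosen $f_m$.

\medskip
\emph{Theorem 1}---On any plane wave, the rational solutions of \eqref{ss} are exactly
\begin{equation}\label{sol}
q_j=c_je^{i\theta_j}F_V(x,t,ik_j),\qquad V\ \text{admissible}.
\end{equation}
All of them are smooth and bounded, and $u=u_0+\partial^2\ln\det M$.

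\medskip
\emph{Proof that \eqref{sol} is a solution}---This part uses only \eqref{adm}. We have
\[
I_\phi(p)=\ell_{\phi^*}\!\left[\frac{e^{\xi(p)+\xi(p')}}{p+p'}\right],
\]
where the functional acts on $p'$. Since $\xi$ is odd in $p$, the principal parts of $I_\phi$ are those of $\ell_{\phi^*}[1/(p+p')]$. They do not depend on $(x,t)$, and
\begin{equation}\label{res}
\sum_s\Res_{p=p_s}h(p)I_\phi(-p)=-\ell_{\phi^*}(h)
\end{equation}
for $h$ holomorphic at the $p_s$.

Let $\Phi$ be the column of a real basis, and write $\psi_V=e^\xi(1+w_1/p+w_2/p^2+\cdots)$. Then
\[
w_1=-\Phi^TM^{-1}\Phi=-\partial\ln\det M,\qquad w_2=\Phi^TM^{-1}\Phi_x,\qquad w_{1x}=w_1^2-2w_2 .
\]
Form $B$ with $u=u_0-w_{1x}$. These relations give $(\partial_t+B)\psi_V=e^\xi O(1/p)$. This function has the principal parts of some $I_\phi$ with $\phi\in V$, so it equals $I_\phi$ by Liouville's theorem. It is annihilated by $\ell_\phi$, so $\int_{-\infty}^x|\phi|^2=0$. Thus $(\partial_t+B)\psi_V=0$.

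Next consider the odd rational function $R(p)\psi_V(p)\psi_V(-p)$. By \eqref{res} and \eqref{adm}, its residues at the $p_s$ add up to zero. By oddness, so do its residues at the $-p_s$. Its coefficient of $1/p$ at infinity is therefore the sum of the residues at the poles of $R$:
\begin{equation}\label{trace}
u_0-w_{1x}=\sum_jc_j^2|\psi_V(ik_j)|^2 .
\end{equation}
Since $|b_s|=1$ on the imaginary axis, this says $u=\sum_j|q_j|^2$. So \eqref{sol} is a rational solution. It is bounded by (P2). \hfill$\square$

\medskip
\emph{Proof of completeness}---Let $q$ be rational. We continue all $2n$ components to complex $(x,t)$, keeping the notation $q_j^*=q_{j\pm n}$. All but finitely many $t$ have a neighborhood in which the poles in $x$ are distinct analytic functions of $t$, and the $a_j$ are holomorphic in $(1/x,t)$ at $x=\infty$. The family \eqref{sol} is invariant under translation of the envelopes in $t$, so we may assume that $t=0$ is such a value. We shall build a rational wave function at $t=0$ and recover $V$ from it.

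\emph{Step 1. Each pole is a regular singular point of \eqref{laxx}.} Let $y=x-x_0(t)$ be the distance to a pole, and let some $q_j$ have a pole of order $f>0$. Suppose $u$ has a pole of order $e>2$. The leading term of $3uq_{jx}+\frac32u_xq_j$ carries the factor $3f+\frac32e\neq0$ and has order $e+f+1>f+3$. Nothing in \eqref{ss} cancels it. So $u=O(y^{-2})$.

The kernel $K=\sum_jq_j(x)q_j^*(x')$ is symmetric in $x,x'$, equals $u$ on the diagonal, and satisfies $(\partial_t+B_x+B_{x'})K=0$. Let $K_0$ be its lowest homogeneous part in $(y,y')$, of degree $-e$, and suppose $e>2$. Then $K_0$ vanishes on the diagonal. With $\sigma=(y+y')/2$ and $\delta=y-y'$, symmetry gives
\[
K_0=\kappa\,\delta^l\sigma^{-e-l}+O(\delta^{l+1}),\qquad\kappa\ne0,\quad l\ge2 .
\]
Now $\partial_y^3+\partial_{y'}^3=3\partial_\sigma\partial_\delta^2+\frac14\partial_\sigma^3$, and the other terms contain $\partial_\delta$ at most once. In degree $-e-3$, the equation for $K$ thus contains the uncanceled term $-3l(l-1)(e+l)\kappa\,\delta^{l-2}\sigma^{-e-l-1}$. Hence $e\le2$.

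So the $y^i$ coefficient of the vector $q$ and the $y^l$ coefficient of $q^*$ have zero bilinear product whenever $i+l<-2$. At $t=0$, choose vectors $e_\alpha$ and integers $l_\alpha$ such that, for each $l$, those with $l_\alpha\le l$ are a basis of the span of the coefficients of $q^*$ up to $y^l$. Complete them to a basis of $\mathbb C^{2n}$, giving large $l_\alpha$ to the added vectors. Then $q\cdot e_\alpha=O(y^{-2-l_\alpha})$, and the $e_\alpha$ coordinate of $q^*$ is $O(y^{l_\alpha})$.

The substitution $\chi=\sum_\alpha y^{l_\alpha+1}\tilde\chi_\alpha e_\alpha$ now turns \eqref{laxx} into a system with a simple pole whose residue does not contain $\lambda$. Hence the eigenvalues of the local monodromy are independent of $\lambda$. Single-valued solutions have poles of order at most some $J$, also independent of $\lambda$.

\emph{Step 2. The wave function is holomorphic at $\lambda=\infty$.} The idea that the evolution forces such regularity is familiar from Domrin's work \cite{Dom}. We give a direct argument. For $\Gamma_j=e^{i\theta_j}\chi_j/\psi$ the Lax pair becomes
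\begin{equation}\label{ric}
\Gamma_{jx}=a_j^*-(\lambda-ik_j)\Gamma_j+(a\cdot\Gamma)\Gamma_j,\qquad \Gamma_t=\lambda^3\Gamma+G .
\end{equation}
Here $G$ is a polynomial of degree at most two in $\lambda$ and in $\Gamma$. All coefficients are bounded for small $t$ and $|x|\ge\rho$, with $\rho$ large.

Let $D$ be the disc $|x-10\rho|<\rho$. Rays from $D$ in directions $e^{i\alpha}$, $|\alpha|\le3\pi/4$, stay in $|x|>\rho$. For $\alpha=\pm\pi/4,\pm3\pi/4$ consider
\[
\Gamma_j(x)=-\int_x^{\infty e^{i\alpha}}e^{(\lambda-ik_j)(y-x)}\left[a_j^*+(a\cdot\Gamma)\Gamma_j\right](y)\,dy,\qquad \lambda\in\Lambda_\alpha=\{\Re(\lambda e^{i\alpha})<-C\}.
\]
For large $C$ this is a contraction on $\sup|\Gamma|\le1$. Its solution $\Gamma^\alpha$ is holomorphic in $(x,t,\lambda)$, and is the only solution of the first equation \eqref{ric} bounded by $1$ on the ray. By compatibility, $\Gamma^\alpha_t-\lambda^3\Gamma^\alpha-G$ solves the linearization of that equation, whose matrix is $-\lambda+O(1)$. It is bounded on the ray, while nonzero solutions grow exponentially. So $\Gamma^\alpha$ solves both equations \eqref{ric}.

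If $\alpha'-\alpha=\pi/2$, the contraction also works on the whole quadrant between the two directions. Uniqueness gives $\Gamma^\alpha=\Gamma^{\alpha'}$ on $\Lambda_\alpha\cap\Lambda_{\alpha'}$.

The only other overlap is $\Lambda_{3\pi/4}\cap\Lambda_{-3\pi/4}$, a quadrant bisected by the positive axis. There, for $x\in D$, the difference $\Omega$ of the two solutions satisfies $|\Omega|\le2$ and $\Omega_t=(\lambda^3+O(\lambda^2))\Omega$. Integrating back from a small $t_1>0$ gives $|\Omega|\le2e^{-t_1\lambda^3/2}$ at $t=0$ for large positive $\lambda$. Map the quadrant to a half-plane by squaring about its vertex. We get a bounded holomorphic function which decays faster than every exponential on the positive axis. It vanishes by the Phragm\'en--Lindel\"of theorem.

The four solutions therefore form one bounded function near $\lambda=\infty$. It is holomorphic there, and $\Gamma=a^*/\lambda+\cdots$. From now on $t=0$.

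\emph{Step 3. The wave function is rational.} Put $\lambda=R(p)$ for large $p$, and define $F$ on $D$ by $F_x/F=\lambda-p-a\cdot\Gamma$ and $F(10\rho,p)=1$. Then $\psi=e^{px}F$ and $\chi_j=e^{-ik_jx}\Gamma_j\psi$ solve \eqref{laxx}. The vector $\mathbf F=(F,F\Gamma)$ solves a linear system with rational coefficients, so it continues along every path avoiding the poles. Its Laurent coefficients in $p$ continue with it. Hence every branch is holomorphic at $p=\infty$, with value $(1,0)$.

The first equation \eqref{ric} has only one formal solution $\Gamma=O(1/p)$. Its coefficients are rational in $x$, and it tends to $\Gamma_j=c_j/(p-ik_j)$ as $x\to\infty$. So a loop around one pole multiplies $\mathbf F$ by a scalar $1+O(1/p)$. This scalar is an eigenvalue of the monodromy, and by Step 1 it equals $1$. Thus $\mathbf F$ is single-valued, with poles of order at most $J$.

Each coefficient of $\ln F$ in powers of $1/p$ is a single-valued primitive of a rational function vanishing at infinity. It is therefore rational and bounded at infinity. If $P(x)$ is the polynomial with simple zeros at the poles of $q$, it follows that $P^J\mathbf F$ is a polynomial in $x$ of degree at most $J\deg P$.

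Renormalize so that $F(\infty,p)=1$. In the expansion of $\Gamma$ in powers of $1/x$, \eqref{ric} determines each coefficient from the earlier ones by a linear system, rational in $p$, with matrix $-p+O(1)$. So these coefficients, and then those of $\mathbf F$, are rational in $p$. Hence the coefficients of the polynomial $P^J\mathbf F$ are rational in $p$.

Writing $F=1+\sum_lF_lp^{-l}$, we have $F_{1x}=u_0-u$. Conjugation only permutes the $q_j$, so uniqueness gives $\psi(x,p^*)^*=\psi(x,p)$ for real $x$.

\emph{Step 4. The imaginary axis.} For real $x$ and imaginary $p$, the system \eqref{laxx} is anti-Hermitian. Letting $x\to\infty$ gives
\[
|\psi|^2+|\chi|^2=1+\sum_j\frac{c_j^2}{|p-ik_j|^2}.
\]
So on this axis $\psi$ and $\chi$ have at most simple poles, located at the poles $ik$ of $R$. The first equation \eqref{laxx} then forces $\psi$ to be regular. By the second, $\Res_{ik}\chi_j$ is independent of $x$. Its limit is $c_j$ if $k_j=k$, and $0$ otherwise. The residue of the first equation reads $\sum_{k_j=k}c_jq_j=\psi(ik)\sum_{k_j=k}c_j^2$. Consequently
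\begin{equation}\label{defect}
\sum_j|q_j-c_j\psi(ik_j)|^2=u_0-F_{1x}-\sum_jc_j^2|\psi(ik_j)|^2 .
\end{equation}

\emph{Step 5. Recovery of $V$.} Let $S=1+\sum_lF_l\partial^{-l}$ and $L=\partial+\sum_jq_j\partial^{-1}q_j^*$. Equation \eqref{laxx} says $LS=SR(\partial)$. Both $L$ and $R(\partial)$ change sign under formal transposition. So $S^TS$ commutes with $R(\partial)$ and has constant coefficients. Letting $x\to\infty$ gives $S^TS=1$.

By the standard residue lemma \cite{Dic}, the coefficient of $1/p$ in $(\partial^lSe^{px})(Se^{-px})$ is the coefficient of $\partial^{-1}$ in $\partial^lSS^T$. This is zero for all $l\ge0$. Hence $\oint\psi(x,p)\psi(y,-p)\,dp=0$ over a large circle. The residue at a pole $p_*$ is $e^{p_*(x-y)}$ times a rational function of $(x,y)$, so each residue vanishes separately.

Choose a real product $\beta$ of factors $(p-p_*)/(p+p_*^*)$, $\Re p_*>0$, such that $\tilde\psi=\beta\psi$ has no pole in $\Re p\ge0$. Then $\beta(p)\beta(-p)=1$. Denote the poles of $\tilde\psi$ by $-p_s$. Let $V_s$ consist of the polynomials $f$ with $(f(\partial_p)\tilde\psi)(x,p_s)=0$ for all $x$. Clearly $V^*=V$.

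The space $V$ is finite-dimensional. Indeed, write $\tilde\psi=e^{px}Q(x,p)/d(p)$, with $Q,d$ monic polynomials in $p$ and $d(p_s)\ne0$. Then $d(\partial)^{-1}V$ lies in the kernel of the differential operator $Q(x,\partial)$.

It is also invariant under $R(\partial)$. By \eqref{laxx}, the polar coefficients of $\beta\chi_j$ at $p_s$ are independent of $x$. Each is $e^{(p_s-ik_j)x}$ times a rational function, so each is zero. The same reasoning gives $\ell_\phi(\beta\chi_j)=0$ for $\phi\in e^{p_sx}V_s$. The first equation \eqref{laxx} then yields $\ell_\phi(R\tilde\psi)=0$.

Now fix $y$. Since the residues above vanish, the functional $h\mapsto\sum_s\Res_{p_s}h(p)\tilde\psi(y,-p)$ is $\ell_{\phi^*}$ for some $\phi\in V$. By \eqref{res} and Liouville's theorem, $\tilde\psi=e^\xi-I_\phi$ at $x=y$. By (P1), $\tilde\psi=\psi_V$. The normalization at $x=\infty$ gives $F=F_V$. By \eqref{trace} the right side of \eqref{defect} vanishes, so \eqref{sol} holds at $t=0$.

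Equation \eqref{ss} determines all $t$-derivatives from these data, so \eqref{sol} holds identically. Finally, if $R'(p_s)\ne0$, then $R(p_s+\partial)-R(p_s)$ lowers degrees by exactly one. Such a block is trivial and is removed by (P3). \hfill$\square$

\subsection{W-shaped solitons of higher order}

Put $v_s=3p_s^2+3u_0$ and $A_s=3p_s\partial^2+\partial^3$. The $s$-th block of $V(x,t)$ is
\begin{equation}\label{flow}
\{f(x-v_st+\cdot):\ f\in e^{-tA_s}V_s\}.
\end{equation}
Let $p_s$ be a real branch point, and let $V=e^{p_sx}V_s$ with $V_s$ real, nontrivial and $A_s$-invariant. Then $F_V$ depends on $(x,t)$ only through $x-v_st$. Since $A_s$ lowers degrees by two, (P3) reduces the block to
\begin{equation}\label{solit}
V_s=\spn\{f,A_sf,\dots,A_s^{d-1}f\},\qquad f\ \text{real},\quad\deg f=2d-1 .
\end{equation}
Its partition is $(d,d-1,\dots,1)$. When \eqref{solit} is admissible, we call \eqref{sol} a \emph{soliton of order $d$}.

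A soliton is never the plane wave. Up to an exponential, $\det M$ is a positive definite form in the Pl\"ucker coordinates of $V(x,t)$. As $x\to\infty$ the block tends to the trivial one, so the Wronskian dominates the other coordinates. Hence $u-u_0\sim-d(d+1)/x^2$.

\medskip
\emph{Proposition}---The space \eqref{solit} is admissible if and only if $d\le g_s$, where $g_s$ is the order of the zero at $w=p_s^2$ of
\begin{equation}\label{Delta}
\Delta_s(w)=1+\sum_j\frac{c_j^2(k_j^2-w)}{w^2-k_j^2w+k_j^4+3p_s^2k_j^2}.
\end{equation}
Moreover $1\le g_s\le2n$.

\medskip
\emph{Proof}---Near $p_s$ use the coordinate $\zeta$ with $\zeta^2=(p-p_s)^2(p+2p_s)$, the symbol of $A_s$. Let $p'$ be the point with coordinate $-\zeta$, and $w=pp'$. Then $p^2+pp'+p'^2=3p_s^2$, which gives
\[
(p-p')^2=3(p_s^2-w),\qquad R(p)-R(p')=(p-p')\Delta_s(w).
\]
So the part of $R$ which is odd in $\zeta$ starts with $\zeta^{2g_s+1}$. The even part preserves \eqref{solit}. If $d\le g_s$, the odd part annihilates it. If $d>g_s$, the odd part sends $f$ to a nonzero polynomial of even degree, which is not in \eqref{solit}. The bounds hold because $\Delta_s(p_s^2)=R'(p_s)=0$, while $\Delta_s$ has degree at most $2n$ and equals $1$ at infinity. \hfill$\square$

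\medskip
\emph{Order one}---Every real branch point carries the soliton
\begin{equation}\label{W}
a_j=c_j\left[1-\frac{4p_s^2\,(1-2ik_jX)}{(p_s^2+k_j^2)(1+4p_s^2X^2)}\right],\qquad X=x-v_st-x_0 .
\end{equation}
This is the W-shaped soliton known from \cite{ZYL,ZLL}.

\emph{Orders two and three}---For $d=2$ we can take $f=(p_sx)^3-(p_sx)^2+\mathrm{const}$, up to translation. The $2\times2$ determinant gives
\[
u=u_0+\partial^2\ln\left[\left(\eta^3-\tfrac13\eta+\gamma\right)^2+9\eta^4-14\eta^2+\tfrac{625}{9}\right],\qquad\eta=2p_sX,
\]
with a free real shape parameter $\gamma$. At $\gamma=0$ this polynomial is a section of the Pelinovsky--Stepanyants polynomial for bound KP lumps \cite{PS}.

For $n=1$ the numerator of \eqref{Delta} is $w^2-(k^2+2c^2)w+k^2(k^2+2c^2+3p_s^2)$. It equals $(w-p_s^2)^2$ exactly when $k^2=2c^2/9$ and $p_s^2=5k^2$. So the scalar equation has second-order solitons at this frequency and at no other. Two modes allow order three. For $c_1^2=2/7$, $c_2^2=27/28$, $k_1=0$, $k_2^2=1/2$ and $p_s=1$, the numerator of \eqref{Delta} is $(w-1)^3$.

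\subsection{Splitting of a rational wave into solitons}

For a partition $\mu$ with conjugate $\mu'$, put
\[
N_+(\mu)=\mu_1-\mu_2+\mu_3-\cdots,\qquad N_-(\mu)=N_+(\mu').
\]
These are the numbers of columns and of rows of odd length, respectively. Let $H_\mu$ be the monic Wronskian of the Hermite polynomials $He_{m_i}=e^{-\partial^2/2}x^{m_i}$. We use the identity $H_\mu(ix)=i^{|\mu|}H_{\mu'}(x)$ \cite{FHV}.

\medskip
\emph{Theorem 2}---Let $q$ be any rational solution, written as \eqref{sol}. For each direction $t\to\pm\infty$ there are finitely many solitons, possibly none, with profiles $a^{(l)}$, orders $d_l$ and real positions $x_l(t)$, such that $|x_l-x_{l'}|\to\infty$ for $l\ne l'$ and
\begin{equation}\label{resol}
\sup_{x\in\mathbb R}\Big|a(x,t)-c-\sum_l\big[a^{(l)}(x-x_l(t))-c\big]\Big|\to0 .
\end{equation}
For every real branch point $p_s$, the solitons of velocity $v_s$ satisfy
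\begin{equation}\label{count}
\sum_l\lceil d_l/2\rceil=N_\pm(\mu^s).
\end{equation}
In particular there are exactly $N_\pm(\mu^s)$ of them if $g_s\le2$. For these solitons, $(x_l-v_st)/\sqrt{6p_s|t|}$ tends to a real zero of $H_{\mu^s}$ as $t\to+\infty$, and of $H_{(\mu^s)'}$ as $t\to-\infty$. A simple real zero carries one soliton, of order one.

\medskip
We first count real zeros. Give a zero of multiplicity $d(d+1)/2$ the weight $\lceil d/2\rceil$, and let $\nu(W)$ be the total weight of the real zeros of $W$. This weight occurs in the work of Grinevich and Novikov \cite{GN}. Part (b) below is a weighted form of the count which Garc\'ia-Ferrero and G\'omez-Ullate \cite{GG} proved under a nondegeneracy assumption. Part (a) rests on the Adler--Moser identity \cite{AM}.

\medskip
\emph{Lemma}---Let a finite-dimensional space $U$ of real polynomials be invariant under $\partial^2$, or under $\partial^2-x\partial$. Then each real zero of its Wronskian $W$ has a multiplicity of the form $d(d+1)/2$. Moreover:

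(a) in the first case, $\deg W=d(d+1)/2$ for some $d\ge0$, and $\nu(W)=\lceil d/2\rceil$;

(b) $\nu(H_\mu)=N_+(\mu)$ for every $\mu$.

\medskip
\emph{Proof}---At a real point, if $m\ge2$ is the vanishing order of an element of $U$, so is $m-2$. The orders thus form an initial string of even numbers and an initial string of odd numbers. Let $\delta$ be the number of odd orders minus the number of even ones. Then $W$ has multiplicity $\delta(\delta+1)/2$ and weight $|\lceil\delta/2\rceil|$ at that point.

Passing between nested invariant spaces whose dimensions differ by one changes $\delta$ by $\pm1$. After two such steps $\delta$ changes by $0$ or $\pm2$. The change $\delta\to\delta+2$ alters the multiplicity by the odd number $2\delta+3$, and the weight by the sign of that number. So if $W,\widetilde W$ are two steps apart, all real zeros and poles of $W/\widetilde W$ have odd order, and
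\begin{equation}\label{ind}
\nu(W)-\nu(\widetilde W)=\ind(W/\widetilde W).
\end{equation}
Here $\ind$ is the number of distinct real zeros minus the number of distinct real poles.

(a) If $1\in U$, then $\partial U$ has the same Wronskian up to a constant. So we may assume that the degrees are $1,3,\dots,2d-1$, with $d\ge1$. The spaces $\partial^2U$ and $U\oplus\mathbb R$ then have the same Wronskian $W_0$. Let $\widetilde W$ be that of $\partial^2U\oplus\mathbb R$, of degree $(d-2)(d-1)/2$. Jacobi's identity gives $(W/\widetilde W)'=\kappa W_0^2/\widetilde W^2$ with $\kappa\ne0$. So $W/\widetilde W$ is monotone in the same sense between all its poles, and it grows like $x^{2d-1}$. Its index is $1$, and (a) follows from \eqref{ind} by induction.

(b) Spans of Hermite polynomials are invariant under $\partial^2-x\partial$. We use induction on their number $N$, the cases $N=0,1$ being classical. Let $W_0$ be the Wronskian of $He_{m_3},\dots,He_{m_N}$, and let $W_1,W_2$ be the Wronskians with $He_{m_1}$ or $He_{m_2}$ added. By Crum's theorem \cite{Crum}, the functions $y_i=e^{-x^2/4}W_i/W_0$ solve one Schr\"odinger equation, with eigenvalues $m_1,m_2$. Put $f=W_1/W_2$ and $G=y_2y_1'-y_1y_2'$. By Jacobi's identity $G$ is a nonzero multiple of $e^{-x^2/2}H_\mu/W_0$, and
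\[
G=y_2^2f',\qquad G'=-(m_1-m_2)y_2^2f .
\]
The real zeros and poles of $f$ and $G$ have odd order. By the first equation, no such point belongs to both functions.

The product $fG$ has the sign of $ff'$ and of $-GG'$. It passes from negative to positive at the zeros of $f$ and the poles of $G$, and the other way at the poles of $f$ and the zeros of $G$. For large $|x|$ it has the sign of $x$. Hence $\ind f-\ind G=1$. By \eqref{ind} and the induction hypothesis,
\[
\nu(H_\mu)=\nu(W_0)+\nu(W_1)-\nu(W_2)-1=\nu(W_0)+m_1-m_2-1=N_+(\mu).\qquad\square
\]

\medskip
\emph{Proof of Theorem 2}---Let $W_s(X,t)$ be the monic Wronskian of $e^{-tA_s}V_s$. Take $h$ with $h^2=6p_st$. For monic $f$ of degree $m$ we have $h^{-m}(e^{-tA_s}f)(hy)\to He_m(y)$. Therefore
\begin{equation}\label{herm}
h^{-|\mu^s|}W_s(hy,t)\to H_{\mu^s}(y),
\end{equation}
and all zeros $X_i(t)$ of $W_s$ are $O(|t|^{1/2})$. Fix a direction of $t$. The zeros are algebraic functions, hence convergent Puiseux series in $1/|t|$. In particular $dX_i/dt=O(|t|^{-1/2})$.

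\emph{Clusters.} Let $p_s$ be real, and list the zeros with multiplicity. Choose rational numbers $0=\alpha_0<\dots<\alpha_e<\alpha_{e+1}=\frac12$ which include all positive growth exponents of the differences $X_i-X_{i'}$. For $\alpha\in\{\alpha_0,\dots,\alpha_e\}$, an \emph{$\alpha$-cluster} is a class of zeros under the relation $X_i-X_{i'}=O(|t|^\alpha)$. It is \emph{real} if $\Im X_i=O(|t|^\alpha)$ for its members.

Given a real $\alpha$-cluster, let $Y(t)$ be the real part of one member. Put $\varrho(t)=|t|^\alpha$ and
\[
U(t)=\{y\mapsto f(Y+\varrho y):\ f\in e^{-tA_s}V_s\}.
\]
Its Pl\"ucker coordinates are Puiseux series, so $U(t)$ has a limit $U$, which is real. The zeros of the Wronskian of $U$ are the limits of $(X_i-Y)/\varrho$ for $X_i$ in the cluster.

For fixed real $\sigma$ let $t'=t+\sigma\varrho(t)^2$. The space $U(t')$ is obtained from $\exp[-\sigma(3p_s\partial_y^2+\varrho^{-1}\partial_y^3)]U(t)$ by the substitution
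\[
y\mapsto\frac{Y(t')-Y(t)}{\varrho(t)}+\frac{\varrho(t')}{\varrho(t)}\,y .
\]
The shift is $O(|t|^{\alpha-1/2})$ and the dilation factor tends to $1$. Both $U(t)$ and $U(t')$ tend to $U$. Hence $U$ is invariant under $\partial^2$ if $\alpha>0$, and under $A_s$ if $\alpha=0$. In both cases the cluster has $d(d+1)/2$ members for some $d\ge1$, and we give it the weight $\lceil d/2\rceil$.

\emph{The count.} For a real $\alpha_i$-cluster with $1\le i\le e$, the distinct real zeros of the Wronskian of $U$ correspond to the real $\alpha_{i-1}$-clusters inside it. The multiplicities are the sizes of these clusters. By part (a) of the Lemma, the total weight of the real clusters is the same at all levels.

In the same way, \eqref{herm} matches the real $\alpha_e$-clusters with the real zeros of $H_{\mu^s}$ for $t>0$, and of $H_{(\mu^s)'}$ for $t<0$. By part (b), the real $0$-clusters have total weight $N_\pm(\mu^s)$. A simple real zero gives one such cluster, with one member.

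\emph{Convergence.} Number the real $0$-clusters of all real branch points by $l$, and set $x_l(t)=v_st+Y(t)$. The mutual distances diverge, by the definition of a cluster and because different real $p_s$ have different $v_s$.

By \eqref{flow}, the Wronskian of the $s$-th block of $V(x,t)$ has the zeros $X_i(t)+v_st-x$. If $p_s$ is not real, then $\Im v_s\ne0$, so their imaginary parts diverge. For real $p_s$ the same is true of every zero outside the real $0$-clusters. The zeros from cluster $l$ are $x_l(t)-x+O(1)$.

Thus $V(x_l(t),t)$ tends to a space whose $s$-th block is the $A_s$-invariant space $U$ and whose other blocks are trivial. The limit is admissible, since \eqref{adm} is a closed condition. By (P3) it defines a soliton $a^{(l)}$, and the cluster has $d_l(d_l+1)/2$ members. This gives \eqref{count}.

Finally take any sequence of points $(x,t)$ with $t\to\pm\infty$. Pass to a subsequence on which each $x-x_l(t)$ converges in $[-\infty,\infty]$. At most one limit is finite. If none is, all blocks of $V(x,t)$ tend to trivial ones, and $a\to c$ by (P2). If $x-x_l(t)\to y$, then $a\to a^{(l)}(y)$. In both cases the expression inside the supremum in \eqref{resol} tends to zero. This proves \eqref{resol}. \hfill$\square$

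\medskip
Two consequences follow. First, a nonconstant rational envelope $a(x-vt)$ must coincide with a translate of one profile in \eqref{resol}. So the Proposition lists all rational traveling waves.

Second, a rational solution tends uniformly to the plane wave as $t\to-\infty$ if and only if all rows of $\mu^s$ are even at every real branch point. For $t\to+\infty$ the same holds with columns. A nonconstant envelope is a RW exactly when both conditions hold. The condition on columns is that of the Krein--Adler theorem on Wronskians without real zeros, recalled in \cite{GG}.

\subsection{Combined waves in one-mode and two-mode fibers}

\emph{Two modes}---Take the background $c_1=1/2$, $c_2=1$, $k_1=0$, $k_2=1/\sqrt2$ of \cite{ZYL}. Here
\[
R(p)-2\sqrt2=\frac{(p-1/\sqrt2)^4}{p\,(p^2+1/2)},\qquad \Delta_1(w)=\frac{(w-1/2)^2(w-2)}{w\,(w^2-w/2+1)} .
\]
The only branch point is $p_1=1/\sqrt2$, with $r_1=4$, $g_1=2$ and $v_1=9$. So the partitions are the $4$-cores, and $N_\mp(\mu)$ are the exact numbers of incoming and outgoing solitons.

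\medskip
\emph{Corollary}---On this background, a rational solution other than the plane wave, with $N_-\ge0$ incoming and $N_+\ge0$ outgoing solitons, exists if and only if $N_+-N_-$ is even.

\medskip
\emph{Proof}---Both $N_\pm(\mu)$ have the parity of $|\mu|$. Conversely, the symmetry $q_j(x,t)\to q_j^*(-x,-t)$ allows us to assume $N_+\ge N_-$. The following sets of degrees give $4$-cores, for integers $e,f\ge0$, with $e\ge1$ in the second line:
\[
\begin{array}{l|l}
\text{degrees in }V_1&(N_-,N_+)\\\hline
\{1,3,5,\dots,4f-1\}\cup\{4f-1+4i:1\le i\le2e\}&(f+e,\ f+3e)\\
\{2,3,6,7,\dots,4f-2,4f-1\}\cup\{4f-1+4i:1\le i\le2e-1\}&(e,\ 3e+2f)\\
\{2,3,6,7,\dots,4f-2,4f-1\}\cup\{4f+2\}&(0,\ 2f+2)\\
\{2,3\}&(0,\ 0)
\end{array}
\]
The first set in each union is empty when $f=0$. For $N_->0$, the first line covers $N_+\le3N_-$ and the second covers $N_+\ge3N_-$. The last two lines cover $N_-=0$. The last solution is not the plane wave, because $\det M$ is an exponential times a polynomial of degree $8$ in $x$. \hfill$\square$

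\medskip
The last line shows that $V=e^{x/\sqrt2}\spn\{x^2,x^3\}$ gives a true RW, although the only branch point is real.

\emph{Dark W-shaped solitons}---The rational solutions of \cite{ZYL} on this background are the case $V=\spn\{e^{x/\sqrt2}f\}$ with $\deg f=1,2,3$. Indeed, for one real $\phi=\psi$, \eqref{laxx} gives $|\psi|^2+|\chi|^2=2\lambda M$, and \eqref{sol} becomes the Darboux formula used there. The pairs $(N_-,N_+)$ are $(1,1)$, $(0,2)$ and $(1,3)$.

Hermite polynomials have simple zeros, so all these solitons have order one. Since $k_2=p_1$, \eqref{W} gives $a_2=(2ip_1X-1)/(2ip_1X+1)$, a pure phase. By Theorem 2, $|E_2|\to1$ uniformly in $T$ as $Z\to\pm\infty$. Thus the dark and bright W-shaped structures of $|E_2|$ in Figs.~4 and 5 of \cite{ZYL} fade away, while the solitons in $E_1$ persist.

\emph{One mode}---For $n=1$ we have $g_s\le2$, so Theorem 2 gives exact numbers on every background. Let $c>0$. Then $R'=1-2c^2/Y+4c^2k^2/Y^2$ with $Y=p^2+k^2$.

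For $|k|>c/2$ the branch points are not real, and every nonconstant rational envelope is a RW. For $|k|<c/2$ they are real with $r_s=2$. The partitions are then of the form $(d,\dots,1)$, and the number of solitons is conserved.

For $|k|=c/2$, the case of \cite{YY,RS}, there is one real branch point, with $r_1=3$. The $3$-cores are
\[
(m+2l,\dots,m+4,m+2,\,m,m,\dots,1,1)\quad\text{and}\quad(m+2l-1,\dots,m+3,m+1,\,m,m,\dots,1,1).
\]
In the first family $N_-$ is odd only for $m,l$ odd, and then $N_\pm=m+l+1$. In the second it is odd only for $m$ even and $l$ odd, and then $N_\pm=m+l$. Both numbers vanish only for the empty partition.

Hence in a one-mode fiber an odd number of solitons never changes in a rational solution, and rational RW exist if and only if $|k|>c/2$. The splitting of one soliton into three requires a second mode.

\section{Discussion and conclusion}

We have found all rational solutions of the $n$-component S-S equations on all plane waves, including those with equal frequencies or empty modes. For rational waves this gives the picture of all branches asked for in \cite{ZYL}. Complex branch points contribute only transient waves. Each real branch point contributes solitons of one velocity, and their weighted number is read from a partition, whatever the values of the continuous parameters. With two modes, one soliton can split into any odd number of solitons, and any even number can emerge from the background.

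The semi-rational solutions and the dark-antidark pairs of \cite{ZYL} contain real exponentials and lie outside our classification. We have not studied stability. It also remains to find the largest soliton order for each $n\ge2$, which by the Proposition is at most $2n$.

\end{document}
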